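\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\bPsi}{\overline{\Psi}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title{Optimal invariance of the principal symbol\\ for the Heisenberg calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ponge proved that the principal symbol of the Heisenberg calculus is invariant under smooth Heisenberg diffeomorphisms. We determine all the homeomorphisms under which the principal symbol of order zero is invariant, on closed Heisenberg manifolds and more generally on closed filtered manifolds of dimension at least two. A homeomorphism lifts to an isomorphism of the $C^*$-algebras of operators of order zero if and only if it is asymptotically affine. Every lift then acts on principal symbols through an isomorphism of the tangent Lie group bundles. No differentiability or absolute continuity is assumed. The asymptotically affine homeomorphisms include the $C^1$ diffeomorphisms preserving the filtration, as well as maps which are not Lipschitz.
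\end{abstract}

\maketitle

\section{Introduction}
The purpose of this paper is to find exactly which changes of variables preserve the principal symbol of order zero in the Heisenberg calculus.

The Heisenberg calculus~\cite{BG} is attached to a manifold $M$ with a hyperplane bundle $H\subset TM$. It is modelled at each point $x$ on convolution operators on a nilpotent group $G_xM$. The main theorem of Ponge~\cite[Thm.~1.1]{Po} says that its principal symbol, originally defined in charts, is intrinsically attached to the bundle $GM$ of these groups. The substance of that theorem is a transformation law: a smooth Heisenberg diffeomorphism preserves the calculus, and it acts on principal symbols through the isomorphism that it induces on $GM$.

The calculus and its intrinsic symbol have since been extended to all filtered manifolds by van Erp and Yuncken~\cite{EY2}, and the Rockland criterion was proved in that setting by Dave and Haller~\cite{DH1}. Singular filtrations are treated in~\cite{AMY,Mo}. In order zero the symbol extends to the norm closure of the calculus, which is the algebra used in index theory (see~\cite{Ew}, and also~\cite{FSYZ,KSZ}). In these works the changes of variables are smooth. Here we allow arbitrary homeomorphisms, and we obtain a necessary and sufficient condition for invariance.

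\subsection{Invariance of the principal symbol}
Throughout the paper $M$ and $M'$ are closed connected filtered manifolds of dimension $d\geq2$, and the first subbundle $H^1$ of each filtration is nonzero. This covers Heisenberg manifolds with no condition on the Levi form, equiregular sub-Riemannian manifolds, and manifolds with the trivial filtration. Objects on $M'$ carry a prime.

Let $\bPsi(M)$ be the norm closure of the algebra $\Psi^0_H(M)$ of operators of order zero on $L^2(M)$. It contains $C(M)$. We regard the principal symbol of $P\in\bPsi(M)$ as the family of its model operators $\sigma_x(P)$ on $L^2(G_xM)$. We denote by $\delta_t$ the dilations of $GM$ and by $E_x$ an exponential chart from $G_xM$ to $M$ centered at $x$. These notions are recalled in Sections~\ref{sec:filtered} and~\ref{sec:calculus}.

\begin{definition}\label{def:aa}
A homeomorphism $\phi:M\to M'$ is asymptotically affine if there are numbers $\tau(x,t)>0$ and measure-preserving isomorphisms of graded Lie groups $A_x:G_xM\to G_{\phi(x)}M'$, continuous in $x$, such that
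\begin{equation}\label{eq:aa}
\phi_{x,t}:=\delta_{1/\tau(x,t)}\circ (E'_{\phi(x)})^{-1}\circ\phi\circ E_x\circ\delta_t\longrightarrow A_x\qquad\text{as }t\to0,
\end{equation}
uniformly on compact subsets of $GM$.
\end{definition}

The ratio $\tau(x,t)/t$ is not required to converge, or even to stay bounded. If a bijection $\phi$ and its inverse preserve null sets, we let $J$ be the measure-theoretic Jacobian of $\phi$ and define a unitary operator by $U_\phi f=J^{1/2}\,f\circ\phi$.

\begin{theorem}\label{thm:main}
Let $\phi:M\to M'$ be a homeomorphism. The following are equivalent:\smallskip

(i) The map $f\mapsto f\circ\phi$ from $C(M')$ to $C(M)$ extends to a $*$-isomorphism $\alpha:\bPsi(M')\to\bPsi(M)$.\smallskip

(ii) The maps $\phi$ and $\phi^{-1}$ preserve null sets, and $U_\phi\bPsi(M')U_\phi^*=\bPsi(M)$.\smallskip

(iii) The map $\phi$ is asymptotically affine.\smallskip

\noindent When these hold, $\log J$ has vanishing mean oscillation, and every $\alpha$ as in (i) satisfies
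\begin{equation}\label{eq:law}
\sigma_x(\alpha P')=U_{A_x}\,\sigma_{\phi(x)}(P')\,U_{A_x}^*,\qquad P'\in\bPsi(M'),\quad x\in M.
\end{equation}
\end{theorem}

For a smooth Heisenberg diffeomorphism, \eqref{eq:law} is the transformation law of~\cite{Po} in order zero. The theorem extends this law to a class of maps which cannot be enlarged. The class contains all $C^1$ diffeomorphisms preserving the filtration, and on every closed contact manifold it contains maps which are not Lipschitz (see Section~\ref{sec:examples}).

The theorem also shows that the symbol is intrinsic in a stronger sense. The abstract inclusion of $C^*$-algebras $C(M)\subset\bPsi(M)$ determines both the continuous bundle of graded groups $GM$ and the symbol map. For a Heisenberg manifold it therefore determines the Levi form up to continuous bundle isomorphism.

We do not treat other orders. An asymptotically affine map has a derivative only up to dilation, and the symbols invariant under dilations are those of order zero.

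\subsection{Related results and methods}
For the trivial filtration, the result closest to (iii)$\Rightarrow$(ii) is due to Hofmann, Mitrea and Taylor~\cite{HMT}. They develop a symbol calculus with coefficients in $L^\infty\cap\mathrm{vmo}$ which is invariant under bi-Lipschitz maps with derivative in $\mathrm{vmo}$. Connes, Sullivan and Teleman~\cite{CST} use particular operators of order zero on quasiconformal manifolds. In the converse direction, Duistermaat and Singer~\cite{DS} classify the order-preserving isomorphisms of the smooth classical calculus. On the circle, Liu and Shen~\cite{LS} characterize the condition $\log\phi'\in\mathrm{VMO}$ by the compactness of an operator built from the pull-back by $\phi$. To our knowledge, the equivalence in Theorem~\ref{thm:main} is new even for the trivial filtration.

The proof that (iii) implies (ii) applies Kato's transport of projections~\cite[Ch.~II, \S4]{Ka} to dyadic conditional expectations. It also uses matrix estimates of the kind found in~\cite{CJS} and a compactness criterion in the spirit of limit operators~\cite{RRS}. For the converse we use the commutator theorem of Coifman, Rochberg and Weiss~\cite{CRW} to match the scales of $M$ with those of $M'$, and then prove a rigidity statement on the tangent groups.

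\subsection{Organization of the paper}
Sections~\ref{sec:filtered} and~\ref{sec:calculus} collect what we need about filtered manifolds and their calculus. In Section~\ref{sec:invariance} we prove that asymptotically affine maps are absolutely continuous, and we reduce Theorem~\ref{thm:main} to Propositions~\ref{prop:suff} and~\ref{prop:nec}. Section~\ref{sec:examples} gives examples. The two propositions are proved in the last two sections.

\section{Filtered manifolds and their tangent Lie group bundles}\label{sec:filtered}
A filtered manifold is a manifold with smooth subbundles $0=H^0\subset H^1\subset\dots\subset H^r=TM$ such that $[H^i,H^j]\subset H^{i+j}$ on sections. A Heisenberg manifold is the case $r=2$ with $H^1$ of corank one.

\subsection{The tangent Lie group bundle}
The fibers of $\bigoplus H^j/H^{j-1}$ are graded nilpotent Lie algebras. With the Campbell--Hausdorff product they form the bundle of groups $GM$. The dilation $\delta_t$ is multiplication by $t^j$ on the $j$-th summand. We set $Q=\sum j\operatorname{rk}(H^j/H^{j-1})$, so that $Q\geq2$.

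We fix Euclidean metrics on the summands. They define a pseudo-norm $\|u\|=\max_j|u_j|^{1/j}$, Haar measures on the fibers, and a smooth measure $\mu$ on $M$.

The construction of the tangent groupoid (\cite{EY1}; see also~\cite{CP}) provides \emph{exponential charts}. These are embeddings $E_x$ of $\{u\in G_xM;\ \|u\|<2r_0\}$ into $M$, smooth in $x$, with the following properties. We have $E_x(0)=x$, the differential $dE_x(0)$ is a splitting of the filtration, and the $GM$-valued map
\begin{equation}\label{eq:groupoid}
(x,u,v,t)\longmapsto\delta_{1/t}E^{-1}_{E_x(\delta_tu)}\big(E_x(\delta_tv)\big)
\end{equation}
extends smoothly to $t=0$ with value $u^{-1}v\in G_xM$.

We set $B(x,t)=E_x\{\|u\|<t\}$ for $t\leq r_0$ and $B(x,t)=M$ for $t>r_0$. Then $\mu(B(x,t))\approx t^Q$ for $t\leq r_0$. By~\eqref{eq:groupoid}, the function $\|E_x^{-1}y\|$ is symmetric and satisfies the triangle inequality up to multiplicative constants. By~\cite{MS} it is comparable near the diagonal to a function $\rho$ such that $\rho^\theta$ is a metric on $M$ for some $\theta>0$.

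A \emph{zoom} at $x$ is a sequence $(x_n,t_n)\to(x,0)$ with $t_n>0$. Given a zoom, we identify the fibers of $GM$ near $x$ with $G=G_xM$, as vector spaces, by a graded orthonormal frame. We set $e_n=E_{x_n}\circ\delta_{t_n}$ on $\{\|u\|<r_0/t_n\}$. The Jacobian of $e_n$ is $t_n^Qj_n$, where $j_n(u)=1+O(t_n\|u\|)$ and $j_n\to1$ in $C^\infty_\loc$. By~\eqref{eq:groupoid} and the inverse function theorem,
\begin{equation}\label{eq:zoom}
\delta_{1/t_n}E^{-1}_{e_n(u)}(e_n(v))\to u^{-1}v,\qquad e_n^{-1}E_{e_n(u)}(\delta_{t_n}v)\to uv\qquad\text{in }C^\infty_\loc(G\times G).
\end{equation}
Differentiating the second limit at $v=0$ gives, for a section $X$ of $H^j$,
\begin{equation}\label{eq:fields}
t_n^j\,e_n^*X\to X^x\qquad\text{in }C^\infty_\loc(G),
\end{equation}
where $X^x$ is the left-invariant vector field defined by $X(x)$ modulo $H^{j-1}$.

\subsection{Dyadic cubes and mean oscillation}
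By Christ's theorem~\cite[Thm.~11]{Ch} there are $\kappa\in(0,1)$ and successively finer finite partitions $\cD_0=\{M\},\cD_1,\dots$ of $M$, up to null sets, into open \emph{cubes} with the following properties. Each $R\in\cD_j$ has a center $x_R$ with $B(x_R,c\kappa^j)\subset R\subset B(x_R,C\kappa^j)$, and for a fixed $\eta_0>0$ we have
\begin{equation}\label{eq:thin}
\mu\{x\in R;\ \rho(x,M\setminus R)\leq s\kappa^j\}\lesssim s^{\eta_0}\mu(R),\qquad s>0.
\end{equation}

We write $b_R$ for the $\mu$-mean of a function $b$ over a set $R$. The next lemma is a form of the John--Str\"omberg theorem~\cite{St}.

\begin{lemma}\label{lem:vmo}
Let $b:M\to\R$ be measurable. Suppose that every zoom has a subsequence along which $b\circ e_n-a_n\to0$ locally in measure, for some constants $a_n$. Then for every $p>0$ we have
\begin{equation}\label{eq:vmo}
\frac1{\mu(R)}\int_R\big(e^{p|b-b_R|}-1\big)\,d\mu\longrightarrow0
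\end{equation}
uniformly as the diameter of the cube or ball $R$ tends to $0$. In particular, $b\in\mathrm{VMO}$ and $e^{p|b|}$ is integrable for all $p$.
\end{lemma}
\begin{proof}
Fix $\epsilon>0$ and a small $\eta>0$. Call a constant $a$ admissible for a cube $R$ if $Z=\{x\in R;\ |b-a|>\epsilon\}$ has density at most $\eta$ in $R$. By the hypothesis and the compactness of $M$, every small enough cube has an admissible constant.

Consider the maximal subcubes $R'\subset R$ in which $Z$ has density greater than $2\eta$. They cover $Z$ up to a null set, and their total measure is at most $\mu(R)/2$. By maximality the density of $Z$ in $R'$ is at most $C\eta$, which is less than $1-\eta$ for small $\eta$. Hence a constant admissible for $R'$ is within $2\epsilon$ of $a$. Iterating, we obtain
\[
\mu\{x\in R;\ |b-a|>2l\epsilon\}\leq2^{-l}\mu(R),\qquad l\geq1.
\]
This gives~\eqref{eq:vmo} for cubes. A small ball is covered by boundedly many cubes of comparable size, and by the hypothesis these have a common admissible constant. This gives~\eqref{eq:vmo} for balls.
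\end{proof}

\section{Operators of order zero and their model operators}\label{sec:calculus}
\subsection{Left-invariant operators}
For $G=G_xM$, let $\cK(G)$ be the Fr\'echet space of distributions on $G$ which are homogeneous of degree $-Q$ and smooth off $0$. These are the sums of a multiple of the Dirac mass and a principal value $\operatorname{p.v.}K$, where $K$ is smooth off $0$, homogeneous of degree $-Q$, and has integral zero on $\{1<\|u\|<2\}$. Each $k\in\cK(G)$ defines a bounded operator
\[
L_kf(u)=\langle k(v),f(uv)\rangle
\]
on $L^2(G)$ (see~\cite[Ch.~6]{FS}). We let $\Sigma(G)$ be the norm closure of the set of these operators.

Since $d\geq2$, the values of $K$ can be prescribed at any finite set of points lying on distinct dilation orbits. If $c\in L^\infty(G)$ commutes with $\Sigma(G)$, then $K(u^{-1}v)(c(u)-c(v))=0$ almost everywhere for every $K$, so $c$ is constant. As $L^\infty(G)$ is maximal abelian, it follows that
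\begin{equation}\label{eq:irreducible}
\text{only the scalars commute with both $C_c^\infty(G)$ and $\Sigma(G)$.}
\end{equation}

\subsection{Operators on $M$}
Let $\chi$ be a smooth function on $GM$ supported in $\{\|u\|<r_0\}$ and equal to $1$ near the zero section. For a smooth family $k_x\in\cK(G_xM)$ we set
\[
\Op(k)f(x)=\langle k_x,\chi\cdot(f\circ E_x)\rangle.
\]
We use the following facts from~\cite{EY2}, \cite[Sect.~3]{DH1} and~\cite[Sect.~3]{DH2}. The class $\Psi^0_H(M)$ is a $*$-algebra of bounded operators on $L^2(M)$ which preserve $C^\infty(M)$. It contains the smoothing operators and all the operators $\Op(k)$. Each of its elements $P$ is the sum of some $\Op(k)$ and a compact operator, and its model operator at $x$ is $\sigma_x(P)=L_{k_x}$.

Let $\nu$ be a doubling measure on $M$ and set $V_\nu(x,y)=\nu(B(y,\rho(x,y)))$. A \emph{Calder\'on--Zygmund operator} for $\nu$ is a bounded operator $T$ on $L^2(\nu)$ which is given off the diagonal by a kernel $k_T$ with $|k_T|\lesssim1/V_\nu$ and
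\begin{equation}\label{eq:CZ}
|k_T(x,y)-k_T(x,y')|+|k_T(y,x)-k_T(y',x)|\lesssim\Big(\frac{\rho(y,y')}{\rho(x,y)}\Big)^{1/2}\frac1{V_\nu(x,y)}
\end{equation}
whenever $\rho(y,y')/\rho(x,y)$ is small enough. Applying~\eqref{eq:groupoid} at the scale $t=\rho(x,y)$ shows that $\Op(k)$ is such an operator for $\mu$. The commutator theorem (\cite{CRW}, and~\cite{BC} for spaces of homogeneous type) then gives
\begin{equation}\label{eq:CRW}
\|[\Op(k),c]\|\leq C_k\sup_B\frac1{\mu(B)}\int_B|c-c_B|\,d\mu,\qquad c\in L^\infty(M),
\end{equation}
where $B$ ranges over all balls.

Given a zoom, we define $V_n:L^2(G)\to L^2(M)$ by $V_nf=((t_n^Qj_n)^{-1/2}f)\circ e_n^{-1}$, extended by zero. These are partial isometries, and $V_n^*V_n\to1$ strongly.

\begin{lemma}\label{lem:model}
The map $\sigma_x$ extends to a $*$-homomorphism from $\bPsi(M)$ onto $\Sigma(G)$ which vanishes on compact operators. For every $P\in\bPsi(M)$ and every zoom at $x$ the following hold.\smallskip

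1) $PV_n-V_n\sigma_x(P)\to0$ strongly.\smallskip

2) Let $\beta\in C_c^\infty(G)$ and $\beta_n=\beta\circ e_n^{-1}$. Then $\sC=[\sigma_x(P),\beta]$ is compact and $\|[P,\beta_n]-V_n\sC V_n^*\|\to0$.
\end{lemma}
\begin{proof}
Let $P=\Op(k)$ and $f\in C_c^\infty(G)$. By homogeneity,
\[
t_n^{Q/2}(PV_nf)(e_nu)=\big\langle k_{e_nu}(v),\ \chi(\delta_{t_n}v)\,(j_n^{-1/2}f)\big(e_n^{-1}E_{e_nu}(\delta_{t_n}v)\big)\big\rangle.
\]
By~\eqref{eq:zoom} this converges locally uniformly to $L_{k_x}f(u)$. Outside $B(x_n,Nt_n)$, with $N$ large, both $PV_nf$ and $V_nL_{k_x}f$ have $L^2$ norm $O(N^{-Q/2})$. This proves 1) for $P$.

The kernel of $[P,\beta_n]$ is $O(\rho^{-Q}\min(1,\rho/t_n))$, and it vanishes unless one variable lies in the support of $\beta_n$. Its part in $\{\rho\lesssim\epsilon t_n\}$ has operator norm $O(\epsilon)$ by Schur's test. Its part in $\{\rho\gtrsim t_n/\epsilon\}$ has Hilbert--Schmidt norm $O(\epsilon^{Q/2})$. The same bounds hold for $\sC$ with $t_n$ replaced by $1$. By~\eqref{eq:zoom} the remaining part converges, after rescaling, to the corresponding part of $\sC$ in Hilbert--Schmidt norm. This proves 2) for $P$.

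For compact $P$ both statements hold with $\sigma_x(P)=0$, because $V_n\to0$ weakly and $\beta_n\to0$ strongly. Thus $\sigma_x(P)$ is the strong limit of $V_n^*PV_n$ for all $P\in\Psi^0_H(M)$. It follows that $\sigma_x$ is contractive, so both statements extend to $\bPsi(M)$. By 1) the extension is a $*$-homomorphism. Its range is closed and dense in $\Sigma(G)$.
\end{proof}

\begin{lemma}\label{lem:continuous}
For every continuous family $k_x\in\cK(G_xM)$ there is $P\in\bPsi(M)$ with $\sigma_x(P)=L_{k_x}$ for all $x$.
\end{lemma}
\begin{proof}
Using a partition of unity and the inclusion $C(M)\subset\bPsi(M)$, we may assume that $k_x=\operatorname{p.v.}K_x$, with compact support in $x$ inside a trivializing open set. Let $\zeta$ be a smooth cutoff in that set, equal to $1$ on this support.

The kernels $K$ correspond to the smooth functions on $S^{d-1}$ with integral zero against a fixed smooth positive density. Expand $K_x=\sum a_l(x)Y_l$ in the nonconstant Laplace eigenfunctions of a metric with this density. The functions $a_l$ are continuous and $\|a_l\|_\infty$ decays rapidly. By the closed graph theorem, $\|\Op(\zeta\operatorname{p.v.}Y_l)\|$ is bounded by a $C^N$ norm of $Y_l$, so it grows polynomially. We take $P=\sum a_l\Op(\zeta\operatorname{p.v.}Y_l)$.
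\end{proof}

\section{Invariance of the principal symbol}\label{sec:invariance}
\subsection{Regularity of asymptotically affine maps}
Definition~\ref{def:aa} involves only uniform convergence. We first show that it forces absolute continuity, by a version of the classical length--volume argument.

\begin{proposition}\label{prop:regularity}
Let $\phi$ be asymptotically affine and let $\nu(F)=\mu'(\phi(F))$. Then:\smallskip

1) The measure $\nu$ is doubling, $V_\nu(x,y)\approx\rho'(\phi x,\phi y)^Q$, and
\[
\frac{\rho'(\phi x,\phi y)}{\rho'(\phi x,\phi z)}\lesssim\Big(\frac{\rho(x,y)}{\rho(x,z)}\Big)^{1/2}\qquad\text{for }0<\rho(x,y)\leq\rho(x,z).
\]

2) We have $\nu=J\mu$ with $J>0$ almost everywhere, and $b=\log J$ satisfies~\eqref{eq:vmo}.\smallskip

3) Given a zoom at $x$, let $V_n'$ be associated with the zoom $(\phi(x_n),\tau(x_n,t_n))$. Then $U_\phi V_n'-V_nU_{A_x}\to0$ strongly.
\end{proposition}
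\begin{proof}
By~\eqref{eq:aa}, for small $t$ we have $\rho'(\phi x,\phi y)\approx\tau(x,t)$ when $\rho(x,y)\approx t$. In particular $\tau(x,t)\to0$ uniformly. Comparing $\phi_{x,t}\circ\delta_{1/2}$ with $\phi_{x,t/2}$ shows that $\tau(x,t/2)/\tau(x,t)\to1/2$ uniformly.

Given a zoom at $x$, set $\tau_n=\tau(x_n,t_n)$, $\phi_n=\phi_{x_n,t_n}$ and $\nu_n=\tau_n^{-Q}e_n^*\nu$. The embeddings $\phi_n$ converge locally uniformly to $A_x$. Let $F$ be a box. For large $n$ the set $\phi_n(F)$ lies in any given neighborhood of $A_x\overline F$, and by degree theory it contains any given compact subset of the interior of $A_xF$. Hence
\begin{equation}\label{eq:vague}
\nu_n\to du\quad\text{vaguely}.
\end{equation}
Set $\lambda_t(x)=\big(\nu(B(x,t))/\mu(B(x,t))\big)^{1/Q}$. Since the zoom is arbitrary, \eqref{eq:vague} gives
\begin{equation}\label{eq:tau}
\tau(x,t)=(1+o(1))\,t\lambda_t(x)\quad\text{uniformly as }t\to0.
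\end{equation}
These facts prove 1) at small scales, and compactness takes care of the other scales.

Let $\nu=J\mu+\nu^{\mathrm{sing}}$ be the Lebesgue decomposition and set $\lambda=J^{1/Q}$. By the differentiation theorem, $\lambda_s\to\lambda$ almost everywhere as $s\to0$. By Fubini's theorem, $\lambda_s$ is bounded in $L^Q(\mu)$. Since $Q>1$, it follows that $\lambda_s\to\lambda$ in $L^1(\mu)$.

Choose a smooth section $X$ of $H^1$ and a real $f\in C^\infty(M')$ such that the continuous function $h(z)=df_{\phi(z)}(A_zX(z))$ equals $1$ at $x$. Let $g=f\circ\phi$. By~\eqref{eq:aa} and~\eqref{eq:tau},
\[
\frac{g(E_z(sX(z)))-g(z)}{s}=\lambda_s(z)\,(h(z)+o(1))
\]
uniformly in $z$ as $s\to0$. The left side tends to $Xg$ as a distribution. Thus $Xg=\lambda h$.

The functions $g_n=(g\circ e_n-g(x_n))/\tau_n$ converge locally uniformly to $g_\infty(u)=df_{\phi(x)}((A_xu)_1)$, and $X^xg_\infty=1$. Set $\ell_n=(t_n/\tau_n)\,\lambda\circ e_n$. By~\eqref{eq:fields},
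\[
\ell_n\cdot h\circ e_n=(t_ne_n^*X)g_n\longrightarrow1
\]
as distributions. Since $\ell_n\geq0$, we deduce that $\ell_n\,du\to du$ vaguely. As $\nu_n=\ell_n^Qj_n\,du+\nu_n^{\mathrm{sing}}$, combining this with~\eqref{eq:vague} gives
\[
\big(\ell_n^Q-1-Q(\ell_n-1)\big)\,du+\nu_n^{\mathrm{sing}}\longrightarrow0\quad\text{vaguely}.
\]
Both terms are nonnegative. Hence $\nu_n^{\mathrm{sing}}\to0$ vaguely and, by strict convexity, $\ell_n\to1$ locally in measure.

This holds for every zoom. So, uniformly over balls $B$ of radius $t\to0$, we have $\nu^{\mathrm{sing}}(B)=o(\nu(B))$ and $\mu(B\cap\{J=0\})=o(\mu(B))$. Covering $M$ by such balls with bounded overlap gives $\nu^{\mathrm{sing}}=0$ and $J>0$ almost everywhere. Lemma~\ref{lem:vmo} then proves 2).

Finally, by~\eqref{eq:vague} and Scheff\'e's lemma the Jacobian $J_n$ of $\phi_n$ tends to $1$ in $L^1_\loc$. For continuous $f$ with compact support this gives $V_n^*U_\phi V_n'f=J_n^{1/2}f\circ\phi_n\to f\circ A_x$ in $L^2_\loc$. Hence $\langle U_\phi V_n'f,V_nU_{A_x}f\rangle\to\|f\|^2$. Both vectors have norm at most $\|f\|$, so 3) follows.
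\end{proof}

\subsection{Proof of the main theorem}
The next two propositions are proved in Sections~\ref{sec:suff} and~\ref{sec:nec}.

\begin{proposition}\label{prop:suff}
If $\phi$ is asymptotically affine, then $U_\phi\bPsi(M')U_\phi^*=\bPsi(M)$.
\end{proposition}

\begin{proposition}\label{prop:nec}
Let $\phi$ be a homeomorphism such that $\phi$ and $\phi^{-1}$ preserve null sets, and let $Uf=w\,f\circ\phi$ with $|w|^2=J$. Suppose that $\alpha P'=UP'U^*$ maps $\bPsi(M')$ onto $\bPsi(M)$. Then $\phi$ is asymptotically affine and~\eqref{eq:law} holds.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:regularity} and~\ref{prop:suff} show that (iii) implies (ii) and that $\log J\in\mathrm{VMO}$. Clearly (ii) implies (i).

Let $\alpha$ be as in (i). The compact operators form the smallest nonzero closed ideal of each algebra. So $\alpha$ preserves them, and it is therefore conjugation by a unitary operator $U$. The identity $UcU^*=c\circ\phi$ extends from continuous functions $c$ to bounded Borel functions. Hence $\phi$ and $\phi^{-1}$ preserve null sets, and $Uf=w\,f\circ\phi$ with $w=U1$ and $|w|^2=J$. Proposition~\ref{prop:nec} now gives (iii) and~\eqref{eq:law}.
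\end{proof}

\begin{corollary}
Let $\phi$ be asymptotically affine, let $\cE$ and $\cE'$ be Hermitian bundles over $M$ and $M'$, and let $v:\phi^*\cE'\to\cE$ be a continuous unitary isomorphism. Then conjugation by $vU_\phi$ maps $\bPsi(M',\cE')$ onto $\bPsi(M,\cE)$, and it acts on model operators as conjugation by $U_{A_x}\otimes v_x$.
\end{corollary}
\begin{proof}
Embed both bundles isometrically in trivial bundles of rank $N$. The two algebras become corners of $M_N(\bPsi(M'))$ and $M_N(\bPsi(M))$, and $v$ becomes a partial isometry in $M_N(C(M))$. It remains to apply Theorem~\ref{thm:main} entrywise.
\end{proof}

\section{Examples of asymptotically affine homeomorphisms}\label{sec:examples}
\subsection{Diffeomorphisms of class $C^1$}\label{sec:C1}
A $C^1$ diffeomorphism with $\phi_*H^j=H'^j$ for all $j$ is asymptotically affine. Differentiability results of this type are known (see~\cite{KV}), and we recall the argument.

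Let $(X_i)$ and $(X_l')$ be local frames adapted to the filtrations, with weights $m_i$. Then $\phi_*X_i=\sum_{m_l\leq m_i}a_{il}X_l'$ with continuous coefficients. Let $L$ be the graded linear map induced by $d\phi_x$. Given a zoom at $x$, form $\phi_n=\phi_{x_n,t_n}$ with $\tau=t$.

The map $\phi_n$ sends integral curves of $t_n^{m_i}e_n^*X_i$ to curves with velocity $\sum a_{il}t_n^{m_i}e_n'^*X_l'$. By~\eqref{eq:fields} these two velocity fields converge to the left-invariant fields $X_i^x$ and $LX_i^x$. We have $\phi_n(0)=0$, and in coordinates of the second kind each point of a compact set is reached from $0$ along $d$ such curves in bounded time. Hence $\phi_n$ converges locally uniformly to a map $\psi$ with $\psi(0)=0$ and
\[
\psi(u\exp(sX_i^x))=\psi(u)\exp(sLX_i^x).
\]
So $\psi$ is a group isomorphism, equal to $L$. Writing $L=\delta_{\lambda(x)}A_x$ with $A_x$ measure-preserving, we get~\eqref{eq:aa} with $\tau(x,t)=\lambda(x)t$.

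\subsection{A contact homeomorphism which is not Lipschitz}
On the Heisenberg group $G$, let $N$ be a homogeneous norm which is smooth off $0$, and let $h_0$ be the contact Hamiltonian of the generator of the dilations. Let $g$ be a smooth function on $\R$ which vanishes on a half-line $(-\infty,s_0]$ and equals $\log s$ for large $s$. Let $\phi$ be the time-one map on $G\setminus0$ of the contact Hamiltonian $-g(-\log N)h_0$, and set $\phi(0)=0$.

For large $s$, the map $f_s=\delta_{se^s}\circ\phi\circ\delta_{e^{-s}}$ is the time-one map of the Hamiltonian
\[
\big(g(s)-g(s+tg(s)-\log N)\big)h_0,\qquad0\leq t\leq1.
\]
This Hamiltonian is $O(s^{-1}\log s)$ in $C^\infty_\loc(G\setminus0)$. Hence $f_s\to\operatorname{id}$ in $C^\infty_\loc(G\setminus0)$. It follows that $N(\phi(u))\sim N(u)/|\log N(u)|$ as $u\to0$, and then that $f_s\to\operatorname{id}$ locally uniformly on $G$. In particular $\phi$ is a homeomorphism whose inverse is not Lipschitz.

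Define $\tau$ by volumes, as in~\eqref{eq:tau}. Away from $0$ the map $\phi$ is a smooth contact diffeomorphism. For a zoom at $0$ with $N(x_n)=O(t_n)$, the convergence of $f_s$ with $e^{-s}=t_n$ gives~\eqref{eq:aa} with $A_0=\operatorname{id}$. If $t_n=o(N(x_n))$, the argument of Section~\ref{sec:C1} applied to $f_s$ with $e^{-s}=N(x_n)$ gives the same limit. By Darboux's theorem we can transplant $\phi$ to any closed contact manifold. There it is asymptotically affine, and by Theorem~\ref{thm:main} so is $\phi^{-1}$.

\subsection{The circle}
The assumption $d\geq2$ cannot be removed. On the circle every symmetric homeomorphism is asymptotically affine, and such maps can be singular~\cite{Ca}.

\section{Proof of Proposition~\ref{prop:suff}}\label{sec:suff}
Let $\phi$ be asymptotically affine, and let $\nu=J\mu$ and $b=\log J$ be as in Proposition~\ref{prop:regularity}. By~\eqref{eq:vmo} and the Cauchy--Schwarz inequality, $\nu(F)/\nu(R)\lesssim(\mu(F)/\mu(R))^{1/2}$ for every measurable subset $F$ of a cube $R$. So $\nu$ also satisfies~\eqref{eq:thin}, with exponent $\eta_0/2$.

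Let $\bE_j^\nu$ be the conditional expectation onto $\cD_j$ with respect to $\nu$. Set $D_0^\nu=\bE_0^\nu$ and $D_j^\nu=\bE_j^\nu-\bE_{j-1}^\nu$ for $j\geq1$. These are mutually orthogonal projections of finite rank with sum $1$. We write $D_j=D_j^\mu$. The first lemma replaces the Taylor expansions used for smooth changes of variables.

\begin{lemma}\label{lem:Kato}
There is a unitary operator $W$ on $L^2(\mu)$ such that $W-1$ is compact and $J^{1/2}D_j^\nu J^{-1/2}=WD_jW^*$ for all $j$.
\end{lemma}
\begin{proof}
For $0\leq s\leq1$ let $\mu_s=e^{sb}\mu$, and write $\bE_j^s$ and $D_j^s$ for the corresponding projections. Consider the paraproduct
\[
\pi^sf=\sum_{l\geq1}(D_l^sb)(\bE^s_{l-1}f),\qquad f\in L^2(\mu_s).
\]
By the dyadic Carleson embedding theorem, the sum over $l>N$ has norm at most
\[
2\sup_{j\geq N}\ \sup_{R\in\cD_j}\Big(\frac1{\mu_s(R)}\int_R|b-b_R|^2\,d\mu_s\Big)^{1/2}.
\]
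Jensen's inequality gives $\mu_s(R)\geq e^{sb_R}\mu(R)$. So by~\eqref{eq:vmo} this bound tends to $0$ as $N\to\infty$, uniformly in $s$. Therefore $\pi(s)=e^{sb/2}\pi^se^{-sb/2}$ is a uniform limit of norm-continuous families of finite rank operators on $L^2(\mu)$. Thus $\Omega(s)=\frac12(\pi(s)-\pi(s)^*)$ is a norm-continuous family of compact skew-adjoint operators.

The operator $\Pi_j(s)=e^{sb/2}\bE_j^se^{-sb/2}$ is the orthogonal projection onto the span of the orthonormal vectors $\mu_s(R)^{-1/2}e^{sb/2}1_R$, $R\in\cD_j$. Differentiating these vectors in $s$ gives
\[
\dot\Pi_j=\tfrac12(Z_j+Z_j^*),\qquad Z_j=(b-\bE_j^sb)\,\Pi_j.
\]
The $l$-th term of $\pi^s$ takes values in the range of $D_l^s$. Hence $\Pi_j\pi(1-\Pi_j)=0$ and $(1-\Pi_j)\pi\Pi_j=Z_j$. This means that $[\pi,\Pi_j]=Z_j$, and so $\dot\Pi_j=[\Omega,\Pi_j]$ for all $j$.

Let $W(s)$ solve $\dot W=\Omega W$ with $W(0)=1$. Then $W(s)$ is unitary, $W(s)-1$ is compact, and $W(s)^*\Pi_j(s)W(s)$ is constant. We take $W=W(1)$.
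\end{proof}

For $I\in\cD_i$ let $I^*=B(x_I,C_*\kappa^i)$, where $C_*$ is a large fixed constant. For a bounded operator $Z$ we set
\[
\Theta_i(Z)=\sum_{I\in\cD_i}1_{M\setminus I^*}\,Z\,1_I.
\]
The balls $I^*$, $I\in\cD_i$, have bounded overlap. So there is $C_1$, independent of $i$ and $Z$, such that
\begin{equation}\label{eq:near}
\|(Z-\Theta_i(Z))f\|^2\leq C_1^2\sum_{I\in\cD_i}\|Z1_If\|^2,\qquad\|\Theta_i(Z)\|\leq(1+C_1)\|Z\|.
\end{equation}

\begin{lemma}\label{lem:decay}
Let $T$ be a Calder\'on--Zygmund operator for $\nu$ with $T1=T^*1=0$. There is $q<1$ such that
\[
\|D_i^\nu TD_j^\nu\|\lesssim q^{|i-j|}\quad\text{for all }i,j,\qquad\|\Theta_i(T)D_j^\nu\|\lesssim q^{j-i}\quad\text{for }i<j.
\]
The same holds with $\mu$ in place of $\nu$.
\end{lemma}
\begin{proof}
Passing to $T^*$ if necessary, we may assume $i<j$. Set $\ell=\kappa^j$ and $L=\kappa^i$. Write $D_j^\nu f=\sum g_R$ over $R\in\cD_{j-1}$, where $g_R=1_RD_j^\nu f$ has mean zero. If $g$ is supported in $R$ and has mean zero, then~\eqref{eq:CZ} gives
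\begin{equation}\label{eq:molecule}
|Tg(x)|\lesssim\int\Big(\frac{\ell}{\rho(x,y)}\Big)^{1/2}\frac{|g(y)|}{V_\nu(x,y)}\,d\nu(y)\qquad\text{for }\rho(x,x_R)\geq C\ell.
\end{equation}
Summing over $R$ and applying Schur's test in the region $\rho\gtrsim L$ gives $\|\Theta_i(T)D_j^\nu\|\lesssim(\ell/L)^{1/2}$.

For $I\in\cD_i$, let $a(I,R)$ be the supremum of $|\int_ITg\,d\nu|$ over such $g$ with $\|g\|_2\leq\nu(R)^{-1/2}$. Using the boundedness of $T$ near $R$ and~\eqref{eq:molecule} away from $R$, we get $\sum_Ia(I,R)\lesssim1$. To estimate $\sum_Ra(I,R)\nu(R)$ we set $\epsilon=(\ell/L)^{1/2}$ and divide the cubes $R$ into three classes.\smallskip

(a) The cubes with $\rho(x_R,x_I)\geq CL$. By~\eqref{eq:molecule} they contribute $O(\epsilon)\nu(I)$. The other cubes have total measure $O(\nu(I))$.\smallskip

(b) The other cubes for which $B(x_R,\epsilon L)$ lies in the cube of $\cD_i$ containing $R$. This ball is then contained in $I$ or disjoint from $I$. Since $\int Tg\,d\nu=0$, in both cases $|\int_ITg\,d\nu|$ is at most the integral of $|Tg|$ outside the ball. So $a(I,R)\lesssim\epsilon^{1/2}$.\smallskip

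(c) The remaining cubes. Each lies within distance $O(\epsilon L)$ of the complement of the cube of $\cD_i$ containing it. By~\eqref{eq:thin} for $\nu$, their total measure is $O(\epsilon^{\eta_0/2})\nu(I)$.\smallskip

Thus $\sum_Ra(I,R)\nu(R)\lesssim\epsilon^c\nu(I)$ for some $c>0$. By the Cauchy--Schwarz inequality,
\[
\|\bE_i^\nu TD_j^\nu f\|^2\leq\sum_I\frac1{\nu(I)}\Big(\sum_Ra(I,R)\nu(R)\Big)\Big(\sum_Ra(I,R)\|g_R\|^2\Big)\lesssim\epsilon^c\|f\|^2.
\]
Since $D_i^\nu=D_i^\nu\bE_i^\nu$, the lemma follows.
\end{proof}

Call an operator $Y$ on $L^2(\mu)$ \emph{banded} if $D_iYD_j=0$ whenever $|i-j|$ is large enough. Let $\cA$ be the set of norm limits $Y$ of banded operators which satisfy
\begin{equation}\label{eq:far}
\lim_{p\to\infty}\ \limsup_{j\to\infty}\|\Theta_{j-p}(Y)D_j\|=0.
\end{equation}

\begin{lemma}\label{lem:compact}
1) The set $\cA$ is a closed subspace containing $\bPsi(M)$ and $U_\phi\bPsi(M')U_\phi^*$.\smallskip

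2) If $Y\in\cA$ and $YV_n\to0$ strongly for every zoom, then $Y$ is compact.
\end{lemma}
\begin{proof}
By~\eqref{eq:near}, $\cA$ is a closed subspace. For $p\geq1$ and $I\in\cD_{j-p}$ the projections $1_I$ and $D_j$ commute, so~\eqref{eq:near} also gives
\begin{equation}\label{eq:near2}
\|(Y-\Theta_{j-p}(Y))D_j\|\leq C_1\sup_{I\in\cD_{j-p}}\|Y1_ID_j\|.
\end{equation}
If $Y$ is compact, then $\|YD_j\|\to0$, and it follows that $Y\in\cA$.

After adding a smoothing operator of finite rank to $\Op(k)$, we may assume that it and its adjoint annihilate the constants. Lemma~\ref{lem:decay} then shows that it lies in $\cA$. Hence $\bPsi(M)\subset\cA$.

Let $P'$ be an operator of the same kind on $M'$, and let $Y=U_\phi P'U_\phi^*$. Then $T=J^{-1/2}YJ^{1/2}$ is bounded on $L^2(\nu)$, has kernel $k_{P'}(\phi x,\phi y)$, and satisfies $T1=T^*1=0$. By Proposition~\ref{prop:regularity}~1) it is a Calder\'on--Zygmund operator for $\nu$. By Lemmas~\ref{lem:Kato} and~\ref{lem:decay}, $W^*YW$ is a limit of banded operators and $\|\Theta_{j-p}(Y)WD_jW^*\|\lesssim q^p$. Since $W-1$ is compact, $Y-W^*YW$ is compact and $\|WD_jW^*-D_j\|\to0$. So $Y\in\cA$, and 1) follows by density.

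Now let $Y$ be as in 2). We claim that for fixed $p$ the right side of~\eqref{eq:near2} tends to $0$ as $j\to\infty$. Otherwise there are $j_n\to\infty$, cubes $I_n\in\cD_{j_n-p}$ with convergent centers, and unit vectors $g_n=1_{I_n}D_{j_n}g_n$ with $\inf\|Yg_n\|>0$. Consider the zoom $(x_{I_n},\kappa^{j_n})$. Each $g_n$ is a linear combination of boundedly many indicator functions of cubes of $\cD_{j_n}$ inside $I_n$. By~\eqref{eq:zoom}, \eqref{eq:thin} and the Riesz--Kolmogorov criterion, the sequence $V_n^*g_n$ is precompact in $L^2(G)$. Along a subsequence we thus have $\|g_n-V_ng\|\to0$ for some $g$. Then $Yg_n\to0$, a contradiction.

Together with~\eqref{eq:far}, the claim gives $\|YD_j\|\to0$. Hence each diagonal $\sum_jD_{j+l}YD_j$ of $Y$ is compact. A limit of banded operators is the norm limit of the Fej\'er means of its diagonals, so $Y$ is compact.
\end{proof}

We can now prove Proposition~\ref{prop:suff}. Suppose that $P\in\bPsi(M)$ and $P'\in\bPsi(M')$ satisfy
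\begin{equation}\label{eq:match}
\sigma_x(P)\,U_{A_x}=U_{A_x}\,\sigma_{\phi(x)}(P')\qquad\text{for all }x\in M.
\end{equation}
By Lemma~\ref{lem:model}~1) and Proposition~\ref{prop:regularity}~3), we have $(U_\phi P'U_\phi^*-P)V_n\to0$ strongly for every zoom. By Lemma~\ref{lem:compact}, the operator $U_\phi P'U_\phi^*-P$ is compact.

The family $A_x$ is continuous. So Lemma~\ref{lem:continuous} provides a solution $P$ of~\eqref{eq:match} for every $P'=\Op(k')$, and a solution $P'$ for every $P=\Op(k)$. Taking closures, we obtain $U_\phi\bPsi(M')U_\phi^*=\bPsi(M)$.\qed

\section{Proof of Proposition~\ref{prop:nec}}\label{sec:nec}
We begin with a rigidity statement on the tangent groups. Let $G$ and $G'$ be fibers of $GM$ and $GM'$. Let $S(G)$ be the group of transformations $u\mapsto z\delta_\lambda(u)$ of $G$, with $z\in G$ and $\lambda>0$. For $g\in S(G)$ the operator $U_g$ commutes with $\Sigma(G)$. By a \emph{weighted composition} we mean a unitary operator $f\mapsto\omega\,f\circ\gamma$, where $\gamma$ is a Borel bijection modulo null sets which preserves null sets in both directions.

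\begin{lemma}\label{lem:rigid}
1) A weighted composition on $L^2(G)$ which commutes with $\Sigma(G)$ is a scalar multiple of $U_g$ for some $g\in S(G)$.\smallskip

2) Let $Tf=\omega\,f\circ\psi$ be a weighted composition from $L^2(G')$ to $L^2(G)$ with $T\Sigma(G')T^*=\Sigma(G)$. Then, almost everywhere, $\omega$ is constant and $\psi(u)=z\delta_\lambda(Au)$, where $A:G\to G'$ is a measure-preserving graded isomorphism. Moreover, $A$ is determined by the map $L\mapsto TLT^*$ on $\Sigma(G')$.
\end{lemma}
\begin{proof}
1) Let the operator be $f\mapsto\omega\,f\circ\gamma$. By Lusin's theorem, almost all of $G\times G$ is covered by countably many products of disjoint compact sets whose images under $\gamma$ are also disjoint and compact. Comparing kernels on these products gives
\[
\omega(u)\overline{\omega(v)}\,K(\gamma(u)^{-1}\gamma(v))=K(u^{-1}v).
\]
By separability this holds for all kernels $K$ at once, for almost every $(u,v)$. Since $K$ can be prescribed on distinct dilation orbits, we must have $\gamma(u)^{-1}\gamma(v)=\delta_s(u^{-1}v)$ for some $s>0$, and then $s^Q=\omega(u)\overline{\omega(v)}$. So $\omega$ has constant argument and, with $\lambda=|\omega|^{1/Q}$,
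\begin{equation}\label{eq:direction}
\gamma(u)^{-1}\gamma(v)=\delta_{\lambda(u)\lambda(v)}(u^{-1}v).
\end{equation}

Let $\ell:G\to\R$ be the homomorphism given by a nonzero linear form on the first summand. Apply $\ell$ to~\eqref{eq:direction}, sum over the pairs $(u,v)$, $(v,y)$, $(y,u)$, and divide by $\lambda(u)\lambda(v)\lambda(y)$. For almost every triple we obtain
\[
\frac{\ell(v)-\ell(u)}{\lambda(y)}+\frac{\ell(y)-\ell(v)}{\lambda(u)}+\frac{\ell(u)-\ell(y)}{\lambda(v)}=0.
\]
Thus $1/\lambda(y)$ is almost everywhere an affine function of $\ell(y)$. Being positive, it is constant. Then~\eqref{eq:direction} shows that $\gamma\in S(G)$.

2) For $g\in S(G)$, part 1) gives $T^*U_gT=c(g)U_{h(g)}$ with $|c(g)|=1$ and $h(g)=\psi g\psi^{-1}\in S(G')$. By symmetry $h$ is a group isomorphism, and $c$ is a character. The commutator subgroup of $S(G)$ is the group $G$ of left translations, because $u\mapsto u\,\delta_2(u)^{-1}$ is onto. So $h(G)=G'$ and $c=1$ on $G$.

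For each $g\in G$ we therefore have $\omega(gu)=\omega(u)$ and $\psi(gu)=h(g)\psi(u)$ for almost every $u$. By Fubini's theorem $\omega$ is constant, $h$ is measurable on $G$, and $\psi(g)=h(g)z$ almost everywhere for some $z\in G'$. Thus $\psi(g)=zB(g)$, where $B=z^{-1}hz$. The isomorphism $B$ is measurable, so it is an isomorphism of Lie groups, and it is linear in our coordinates.

The map $B\delta_{1/2}B^{-1}$ lies in $S(G')$ and fixes $0$, so it equals $\delta_s$ for some $s$. The first summands of $G$ and $G'$ are nonzero, so comparing the largest eigenvalues gives $s=1/2$. Hence $B$ is graded, and $B=\delta_\lambda A$ with $A$ measure-preserving.

Finally, $TLT^*=U_ALU_A^*$ for $L\in\Sigma(G')$. If $A_1$ and $A_2$ induce the same map, then $A_1^{-1}A_2\in S(G)$ by 1). It fixes $0$ and preserves the measure, so it is the identity.
\end{proof}

Let $\phi$, $U$ and $\alpha$ be as in Proposition~\ref{prop:nec}. Fix $x\in M$, and set $G=G_xM$ and $G'=G_{\phi(x)}M'$. Given a zoom $(x_n,t_n)$ at $x$ and a zoom $(y_n,t_n')$ at $\phi(x)$, we define
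\[
U_n=V_n^*UV_n',\qquad\phi_n=(e_n')^{-1}\circ\phi\circ e_n.
\]
The $U_n$ are contractions from $L^2(G')$ to $L^2(G)$. If $T$ is a weak limit of $U_n$, then Lemma~\ref{lem:model}~1), applied to $P'$ and $(\alpha P')^*$, gives
\begin{equation}\label{eq:intertwine}
\sigma_x(\alpha P')\,T=T\,\sigma_{\phi(x)}(P'),\qquad P'\in\bPsi(M').
\end{equation}

For real $\beta\in C_c^\infty(G)$ we set $c_n=\beta_n\circ\phi^{-1}\circ e_n'$, extended by zero to $G'$. Then $\beta U_n=U_nc_n$ for large $n$. Let $P_n'=V_n'^*P'V_n'$ and $\sC=[\sigma_x(\alpha P'),\beta]$. By Lemma~\ref{lem:model}~2),
\begin{equation}\label{eq:commutator}
\|[P_n',c_n]-U_n^*\sC U_n\|\to0.
\end{equation}
The compactness of $\sC$ prevents $c_n$ from oscillating, as we now show.

\begin{lemma}\label{lem:oscillation}
Suppose that $U_n\to T$ weakly. For each real $\beta\in C_c^\infty(G)$, a subsequence of $(c_n)$ converges in $L^2_\loc(G')$ to a bounded function $c$ with $\beta T=Tc$. Moreover, $TT^*$ and $T^*T$ are scalars.
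\end{lemma}
\begin{proof}
Pass to a subsequence such that $c_n\to c$ weak-$*$ in $L^\infty$, and set $r_n=c_n-c$. We may also assume that $r_n^2\to\varrho$ weak-$*$ and that the operators $U_nr_n$ converge weakly to some $T_1$. We must show that $\varrho=0$.

Choose $P'=\Op(k')$ and $f,h\in C_c^\infty(G')$ with disjoint supports such that $\langle Lf,h\rangle\neq0$, where $L=\sigma_{\phi(x)}(P')$. We apply~\eqref{eq:commutator} to $f$ and pair the result with $r_nh$.

By~\eqref{eq:zoom} the kernel of $P_n'$ converges uniformly on $\operatorname{supp}h\times\operatorname{supp}f$. So $\bar hP_n'c_nf$ converges in $L^2$, and $\langle P_n'c_nf,r_nh\rangle\to0$. Next, $P_n'f\to Lf$ in $L^2$ and $c_nr_n\to\varrho$ weak-$*$, so $\langle c_nP_n'f,r_nh\rangle\to\langle\varrho Lf,h\rangle$. Finally, $\sC U_nf\to\sC Tf$ in norm, since $\sC$ is compact. We obtain
\[
\langle\varrho Lf,h\rangle=-\langle T_1^*\sC Tf,h\rangle.
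\]

The same identity holds for $f_s(v)=s^{-Q'/2}f(\delta_{1/s}(u^{-1}v))$ and the function $h_s$ defined likewise, for any $u\in G'$ and $s>0$. Let $s\to0$. The right side tends to $0$, because $f_s\to0$ weakly and $\sC$ is compact. If $u$ is a Lebesgue point of $\varrho$, the left side tends to $\varrho(u)\langle Lf,h\rangle$. Hence $\varrho=0$ almost everywhere.

Thus $c_n\to c$ in $L^2_\loc$, and $\beta U_n=U_nc_n$ gives $\beta T=Tc$. It follows that $TT^*$ commutes with every $\beta$. By~\eqref{eq:intertwine} it commutes with $\Sigma(G)$, so it is a scalar by~\eqref{eq:irreducible}. Exchanging the roles of $M$ and $M'$ shows that $T^*T$ is a scalar.
\end{proof}

For an arbitrary second zoom the limit $T$ may be zero. The next lemma selects a zoom for which it is unitary.

\begin{lemma}\label{lem:measure}
There is a measure-preserving graded isomorphism $A_x:G\to G'$ which satisfies~\eqref{eq:law} and has the following property. Every zoom at $x$ has a subsequence for which there are a zoom at $\phi(x)$, a point $z\in G'$ and $\lambda>0$ such that, locally in measure,
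\[
\phi_n\to z\delta_\lambda A_x\qquad\text{and}\qquad(t_n/t_n')^Q\,J\circ e_n\to\lambda^Q.
\]
\end{lemma}
\begin{proof}
Fix a nonzero real $\beta\in C_c^\infty(G)$. By~\eqref{eq:irreducible} and density there is $P'=\Op(k')$ with $[\sigma_x(\alpha P'),\beta]\neq0$. By Lemma~\ref{lem:model}~2), the norms $\|[P',\beta_n\circ\phi^{-1}]\|=\|[\alpha P',\beta_n]\|$ have a positive limit. By~\eqref{eq:CRW} there are balls $B'(y_n,t_n')$ on which the mean oscillation of $\beta_n\circ\phi^{-1}$ is bounded below. These functions are uniformly bounded and their supports shrink to $\phi(x)$. Hence $(y_n,t_n')$ is a zoom at $\phi(x)$.

Pass to a subsequence along which $U_n\to T$ weakly and, by Lemma~\ref{lem:oscillation}, $c_n\to c$ in $L^2_\loc$. By the choice of the balls, $c$ is not constant. So $\sC'=[\sigma_{\phi(x)}(P'),c]\neq0$ for some, possibly different, $P'\in\bPsi(M')$. For this $P'$, taking weak limits in~\eqref{eq:commutator} gives $\sC'=T^*\sC T$. On the other hand, \eqref{eq:intertwine} and $\beta T=Tc$ give $\sC T=T\sC'$. Therefore $\sC'=T^*T\sC'$, and the scalar $T^*T$ equals $1$. As $TT^*$ is also a scalar, $T$ is unitary. The contractions $U_n$ thus converge to $T$ strongly.

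By Lemma~\ref{lem:oscillation} we have $T^*L^\infty(G)T\subset L^\infty(G')$. Equality holds because both algebras are maximal abelian. By von Neumann's theorem on point realizations of isomorphisms of measure algebras, $T$ is a weighted composition $f\mapsto\omega\,f\circ\psi$. By~\eqref{eq:intertwine} and Lemma~\ref{lem:rigid}, $\omega$ is constant, $\psi=z\delta_\lambda A_x$, and~\eqref{eq:law} holds. The same lemma shows that $A_x$ depends only on $\alpha$ and $x$. In particular $Q=Q'$.

On any compact subset of $G$ we have $U_nf=\omega_n\,f\circ\phi_n$ for large $n$, where $|\omega_n|^2=(1+o(1))(t_n/t_n')^Q\,J\circ e_n$ by the continuity of $\phi$. Let $f\in L^2(G')$ be positive and continuous, and let $g\in C_c(G')$. Dividing $U_n(gf)\to T(gf)$ by $U_nf\to Tf$ shows that $g\circ\phi_n\to g\circ\psi$ locally in measure. Hence $\phi_n\to\psi$ locally in measure, and then $|\omega_n|^2\to|\omega|^2=\lambda^Q$ locally in measure.
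\end{proof}

It remains to pass from convergence in measure to uniform convergence. We do this by a Campanato-type iteration over scales.

By Lemmas~\ref{lem:measure} and~\ref{lem:vmo}, the function $b=\log J$ satisfies~\eqref{eq:vmo}. We define
\[
\tau(x,t)=t\exp\big(b_{B(x,t)}/Q\big).
\]
By~\eqref{eq:vmo}, for every fixed $N$ we have
\begin{equation}\label{eq:slow}
\frac{\tau(x',s)}{\tau(x,t)}=(1+o(1))\frac st\quad\text{as }t\to0,\qquad\text{if }\rho(x,x')\leq Nt\text{ and }\frac1N\leq\frac st\leq N.
\end{equation}
In Lemma~\ref{lem:measure}, property~\eqref{eq:vmo} also gives $\tau(x_n,t_n)/t_n'\to\lambda$. We may therefore take $t_n'=\tau(x_n,t_n)$ and $\lambda=1$ there.

Fix a small $\eta>0$. We claim that there are $C$ and $t_0$ such that, for all $x\in M$ and $t\leq t_0$, there is a point $y(x,t)\in M'$ for which
\[
F(x,t)=\{x'\in B(x,t);\ \rho'(y(x,t),\phi(x'))\leq C\tau(x,t)\}
\]
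has density at least $1-\eta$ in $B(x,t)$. Otherwise there would be a zoom whose $n$-th term violates this with $C=n$. That contradicts the convergence in measure of $\phi_n$ in Lemma~\ref{lem:measure}.

If $\eta$ is small enough, then $F(x,t)$ meets $F(x,t/2)$, so
\[
\rho'(y(x,t),y(x,t/2))\lesssim\tau(x,t).
\]
By~\eqref{eq:slow} we have $\tau(x,t/2)\leq\frac23\tau(x,t)$ for small $t$. Since $\phi$ is continuous, $y(x,2^{-l}t)\to\phi(x)$ as $l\to\infty$. Summing a geometric series for a power of $\rho'$ which is a metric, we obtain $\rho'(y(x,t),\phi(x))\lesssim\tau(x,t)$.

Let $x'\in B(x,t)$. Then $B(x',t)\subset B(x,C_0t)$ for a fixed constant $C_0$. If $\eta$ is small enough, $F(x',t)$ meets $F(x,C_0t)$. Using~\eqref{eq:slow} again, we get for all small $t$
\begin{equation}\label{eq:modulus}
\rho'(\phi(x),\phi(x'))\lesssim\tau(x,t),\qquad x'\in B(x,t).
\end{equation}

Now take a zoom at $x$ and a subsequence as in Lemma~\ref{lem:measure}, and let $u_n\to u$ in $G$. Convergence in measure provides $v_n\to u$ with $\phi_n(v_n)\to zA_xu$. By~\eqref{eq:zoom}, for each $\epsilon>0$ we have $e_n(v_n)\in B(e_n(u_n),\epsilon t_n)$ for large $n$. So~\eqref{eq:slow} and~\eqref{eq:modulus} give
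\[
\rho'\big(\phi(e_nu_n),\phi(e_nv_n)\big)=o(t_n').
\]
By~\eqref{eq:zoom} on $M'$ this implies $\phi_n(u_n)\to zA_xu$. In particular $\phi_n(0)\to z$. Since $\phi(x_n)=e_n'(\phi_n(0))$, one more application of~\eqref{eq:zoom} yields
\[
\phi_{x_n,t_n}(u_n)\longrightarrow z^{-1}zA_xu=A_xu.
\]

The limit does not depend on the subsequence. Thus $\phi_{x_n,t_n}(u_n)\to A_xu$ whenever $(x_n,u_n,t_n)\to(x,u,0)$. Choosing $t_n$ so small that $\phi_{x_n,t_n}(u_n)$ is within $1/n$ of $A_{x_n}u_n$ shows that $A$ is continuous. The convergence~\eqref{eq:aa} is then uniform on compact subsets of $GM$. So $\phi$ is asymptotically affine, and~\eqref{eq:law} holds by Lemma~\ref{lem:measure}. This proves Proposition~\ref{prop:nec}.\qed

\end{document}
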